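# Recovering the overall treatment effect in cluster randomized experiments from the recruited sample alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** When individuals join a cluster randomized experiment after their cluster has been assigned, the recruited sample can be unrepresentative in both arms, and nothing is recorded about those who stay out. Existing methods recover effects on subpopulations. The average treatment effect on the overall population has been thought to require outside data. We show that clustering itself can identify it. Suppose that members of a cluster are recruited independently, up to a common effort factor, and that cluster size is non-informative. The probability of recruitment may be any function of an individual's covariates and outcome that is bounded away from zero, so neither ignorability nor monotonicity is assumed. We give a necessary and sufficient condition under which the recruited sample of an arm determines the overall mean in that arm. It holds in standard random-effects models with positive intraclass correlation. The overall population is then the equilibrium distribution of the pair correlation function of the recruits. We construct an estimator that is consistent whenever the condition holds, and a closed-form weighting estimator whose error bound requires no smoothness of the recruitment mechanism. A lower bound quantifies the cost of weak clustering, and a sensitivity analysis covers informative cluster size.

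*Keywords:* Causal inference; Cluster randomized trial; Intraclass correlation; Non-ignorable recruitment; Pair correlation; Selection bias

## 1. Introduction

Many cluster randomized experiments enroll individuals after the clusters have been assigned, and without blinding. The assignment then affects who takes part, so the recruited arms differ from each other and from the population that the intervention is meant to serve (Puffer et al., 2003). The problem is harder than ordinary attrition because the unrecruited leave no record. Often even their number is unknown.

F. Li et al. (2022a) showed that the difference in recruited means is then biased for the effects on both the recruited and the overall populations. Wang et al. (2024) allow the number of recruits to depend on the arm and on cluster characteristics, but do not allow recruitment to depend on individual characteristics. Schochet (2022) and Papadogeorgou et al. (2023) allow such dependence and identify principal stratum effects under ignorability conditions. The bounds of Lee (2009) avoid ignorability, but require monotonicity and concern only the always-recruited. For the overall population, F. Li et al. (2022b) use data on some of the unrecruited. Papadogeorgou et al. (2023) take as their central question what the recruited sample alone can say about the overall population. They conclude that its average effect is in general not identified, and ask what can be done under weaker assumptions than ignorability.

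In this article we identify the overall effect from the recruited sample alone, allowing recruitment to depend on the outcome. The information comes from pairs of recruits in the same cluster. Suppose that sick patients are more readily recruited than healthy ones. A sick recruit tends to come from a cluster with many sick patients, and therefore tends to have more recruited cluster-mates than a healthy recruit does. Weights that remove this association also remove the selection bias. Theorem 1 makes this exact and shows when it fails. Theorem 2 gives an explicit formula, and Theorems 3 and 4 provide estimators. The argument needs one assumption about the joint recruitment of two cluster-mates. That assumption is not implied by ignorability, so our results are consistent with the earlier negative conclusion.

Several ideas from other fields are close to ours. Korinek et al. (2007) fit a parametric model of outcome-dependent survey response to regional response rates, using the known number sampled in each region. In our argument a cluster-mate acts as a shadow variable (d'Haultfœuille, 2010), and Y. Li et al. (2023) let incompletely observed outcomes serve as shadow variables for one another. These methods all observe how many units are missing. Without that information, Evans and Didelez (2015) use independence constraints in discrete models, Andrews and Kasy (2019) use replications or independence between effects and standard errors, and Qiu et al. (2026) restrict the class of population distributions. The invariance of the pair correlation function under independent thinning is well known in spatial statistics (Baddeley et al., 2000). To our knowledge, it has not been shown before that selected pairs from small clusters of unknown size identify the population distribution nonparametrically.

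## 2. Notation and Causal Estimands

The experiment has $J$ clusters, and $Z_j\in\{0,1\}$ is the assignment of cluster $j$. The cluster has $N_j$ members, fixed before assignment. Member $i$ has baseline covariates $X_{ij}$, potential outcomes $Y_{ij}(z)$, and potential recruitment indicators $R_{ij}(z)$. A cluster may also have a recorded size measure $\omega_j>0$, such as its past patient volume. If there is none, we set $\omega_j=1$. The full cluster records are independent and identically distributed, with unrestricted dependence within a cluster.

We observe $Z_j$, $\omega_j$, and the unordered list of $(X_{ij},Y_{ij}(Z_j))$ for the members with $R_{ij}(Z_j)=1$. We do not observe $N_j$.

Write $\mathbb E$ for expectation over clusters, and omit the index $j$. Expectations for a random individual and for a random ordered pair of distinct cluster-mates are
$$
\mathrm E(f)=\frac{\mathbb E\sum_i f_i}{\mathbb E N},\qquad 
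\mathrm E_2(f)=\frac{\mathbb E\,\omega^{-1}\sum_{i\ne k}f_{ik}}{\mathbb E\,\omega^{-1}N(N-1)} .
$$
Both denominators are assumed positive and finite. The corresponding probabilities are $\Pr$ and $\Pr_2$, and a prime marks the second member of a pair. We assume $\mathrm E\,Y(z)^2<\infty$. The target is the *average treatment effect on the overall population*,
$$
\tau^O=\mu_1-\mu_0,\qquad \mu_z=\mathrm E\,Y(z).
$$
It averages over everyone, including those who would not be recruited in either arm.

## 3. Nonparametric Identification of the Overall Effect

### 3.1 Identification Assumptions

**Assumption 1** (*Cluster randomization*). The vector $(Z_1,\dots,Z_J)$ is independent of the full cluster records, and both arms are non-empty.

Each arm is therefore a random sample of clusters. We treat one arm at a time and usually omit $z$. Let $T$ be the variables on which recruitment may depend. The two leading choices are $T=X$ and $T=(X,Y(z))$.

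**Assumption 2** (*Individual recruitment and positivity*). For some function $p$ and some $\delta>0$, $\Pr(R=1\mid T,Y)=p(T)\ge\delta$.

For $T=X$, this is ignorable recruitment. For $T=(X,Y(z))$, it imposes only positivity.

**Assumption 3** (*Separable recruitment of pairs*). For some constant $\kappa>0$,
$$
\Pr\nolimits_2(R=R'=1\mid T,T')=\kappa\,p(T)\,p(T').
$$

The main example is the *effort model*. Each cluster draws an effort level $A\in(0,1]$, independently of its size, size measure, covariates and potential outcomes. Given all of these, its members are recruited independently with probabilities $A\,q(T_i)$. Then $p=q\,\mathbb EA$ and $\kappa=\mathbb EA^2/(\mathbb EA)^2$. Both $q$ and the distribution of $A$ are unknown and may differ between arms. Thus some sites may recruit much better than others, but effort may not be related to case mix.

**Assumption 4** (*Non-informative cluster size*). The distribution of $T$ is the same under $\Pr_2$ as under $\Pr$.

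With $\omega=1$, this holds when clusters have equal size, or when size is independent of the members' characteristics. More generally, it says that $(N-1)/\omega$ is mean independent of an individual's $T$. If the sizes happen to be known and are at least two, the choice $\omega=N-1$ makes it automatic.

### 3.2 Identification from Recruited Pairs

For functions $f$ and $h$ of $T$, the observed data determine
$$
m(f)=\mathbb E\sum_iR_if(T_i),\qquad M(f,h)=\mathbb E\,\frac1\omega\sum_{i\ne k}R_iR_kf(T_i)h(T_k).
$$
They also determine $m(fY)=\mathbb E\sum_iR_if(T_i)Y_i$. We look for a weight function $h$ that solves the *balance equation*
$$
M(f,h)=m(f)\quad\text{for all bounded } f. \tag{1}
$$
Equation (1) says that a recruit's expected weighted number of recruited cluster-mates, divided by $\omega$, does not depend on the recruit's own $T$.

Let $\langle f,h\rangle=\mathrm E\{f(T)h(T)\}$, with norm $\|\cdot\|$, and define
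$$
(Kf)(t)=\mathrm E_2\{f(T')\mid T=t\},\qquad \mathcal N=\{u\text{ bounded}:Ku=0\}.
$$
For a centered function $u$, the ratio $\langle u,Ku\rangle/\|u\|^2$ is the intraclass correlation of $u(T)$. The set $\mathcal N$ consists of the centered characteristics that are not clustered at all.

**Theorem 1.** *Suppose that Assumptions 1–4 hold.*

*(a) Equation (1) has a solution $h_0$ proportional to $1/p$. Its bounded solutions are exactly the functions $h_0(1+u)$ with $u\in\mathcal N$.*

*(b) Suppose that*
$$
\mathrm E\{Y u(T)\}=0\quad\text{for every }u\in\mathcal N. \tag{2}
$$
*Then every bounded solution $h$ of (1) gives*
$$
\mu_z=m(hY)/m(h). \tag{3}
$$
*Hence $\tau^O$ is identified if (2) holds in both arms. If $\mathcal N=\{0\}$, the population distribution of $(T,Y)$ is identified, and so is $p$ up to a constant factor.*

*(c) Condition (2) is necessary. Suppose that recruitment follows the effort model with $\sup q<1$ and that (2) fails. Then another effort model satisfies the assumptions in arm $z$, gives the same distribution of the data in that arm, and has a different $\mu_z$.*

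*(d) Let $T=X$. Then $\tau^O$ is identified from the two arms together if $\mathrm E[\{Y(1)-Y(0)\}u(X)]=0$ for every $u\in\mathcal N$. This condition is necessary when both arms follow the effort model with $\sup q<1$.*

All proofs are in Supplement B. The necessity statements refer to our model, in which no further link between $\omega$ and $N$ is imposed. They show that, once (2) fails, triples and larger groups of recruits cannot restore identification. Condition (2) has the usual form for identifying a functional of the solution to an integral equation (Severini and Tripathi, 2012).

To interpret (2), suppose that each cluster has its own distribution $F$, independent of $(N,\omega)$, from which the $T_i$ are drawn independently. Then Assumption 4 holds and
$$
\langle u,Ku\rangle=\mathbb E\Big(\int u\,dF\Big)^2 .
$$
So $K$ is positive semidefinite, and $u\in\mathcal N$ exactly when $u$ is bounded and has mean zero in almost every cluster. If $F$ lies in a full-rank natural exponential family and its parameter has a density, completeness gives $\mathcal N=\{0\}$. This covers multinomial models, and normal models with nonsingular between-cluster covariance. For a binary outcome without covariates, any nonzero intraclass correlation suffices. In contrast, selection on a prognostic covariate that is not clustered leaves no trace, and (2) fails.

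The solution has a simple description. When $M$, viewed as a measure on pairs, has a density $G$ with respect to $m\otimes m$, we call $G$ the *pair correlation function*. If $T$ takes finitely many values, $G$ is the matrix with entries $G_{st}=M(1_s,1_t)/\{m(1_s)m(1_t)\}$.

**Theorem 2.** *Suppose that Assumptions 1–4 hold.*

*(a) Up to a constant factor, $G$ does not depend on the recruitment mechanism.*

*(b) If $K$ is positive semidefinite, the bounded minimizers of $M(h,h)/m(h)^2$ are exactly the nonzero multiples of the bounded solutions of (1). If also $\mathcal N=\{0\}$ and $G$ exists, the population distribution of $T$ is the unique minimizer of $\iint G\,d\nu\,d\nu$ among probability distributions $\nu$ with bounded density relative to $m$.*

*(c) If $T$ takes finitely many values and $\mathcal N=\{0\}$, then $G$ is nonsingular and the population probabilities of $T$ are*
$$
G^{-1}\mathbf 1\,/\,\mathbf 1^\top G^{-1}\mathbf 1. \tag{4}
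$$

In the language of potential theory (Landkof, 1972), the overall population is the equilibrium distribution of $G$. For a binary outcome without covariates, (4) reads
$$
\mu_z=\frac{G_{00}-G_{01}}{G_{00}-2G_{01}+G_{11}}. \tag{5}
$$

The assumptions have observable consequences. Take $T=(X,Y(z))$ with $\mathcal N=\{0\}$. The solution of (1) must be positive, and the covariate distributions recovered from the two arms must agree. Within this model, ignorability also becomes testable, because it holds exactly when the solution does not depend on the outcome. Neither Assumption 3 nor Assumption 4 can simply be dropped (Supplement B.2).

Papadogeorgou et al. (2023) also ask specifically whether their principal stratum effects remain identified under *non-differential recruitment*. This weaker condition says that the ratio of the two arms' recruitment probabilities, given $X$ and both potential outcomes, depends only on $X$. The answer is yes, by a short argument. Under Assumption 1, conditioning on $\{Z=z,R=1\}$ is the same as conditioning on $\{R(z)=1\}$. The effect among the recruits of arm $z$ therefore always equals the effect in the stratum $\{R(z)=1\}$. Their Supplement B.5 identifies the former under non-differential recruitment and positivity. So their Theorems 1 and 2 hold with this condition in place of ignorability.

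## 4. Estimation via Pair Weighting

### 4.1 Causal Effect Estimators

Let $\widehat m$ and $\widehat M$ be the averages that correspond to $m$ and $M$ over the $J_z$ clusters of arm $z$. Choose a vector $\phi(T)$ of square-integrable features whose span $\Phi$ contains the constants. Put
$$
\mathbf m=m(\phi),\qquad \mathbf b=m(\phi Y),\qquad \mathbf M=M(\phi,\phi^\top).
$$
For $\lambda\ge0$, define
$$
\widehat\mu(\lambda)=\frac{\widehat{\mathbf b}^\top(\widehat{\mathbf M}+\lambda I)^{-1}\widehat{\mathbf m}}{\widehat{\mathbf m}^\top(\widehat{\mathbf M}+\lambda I)^{-1}\widehat{\mathbf m}}. \tag{6}
$$
This is a Hájek estimator with weights $\phi^\top(\widehat{\mathbf M}+\lambda I)^{-1}\widehat{\mathbf m}$. We estimate $\tau^O$ by the difference of (6) between the arms.

Two quantities measure how well the features are chosen:
$$
e(\Phi)^2=\min_{f\in\Phi}\mathrm E\{p\,(1/p-f)^2\}\le\frac1\delta,\qquad 
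\varepsilon(\Phi)=\sup_{v\perp\Phi,\ \|v\|\le1}\langle v,Kv\rangle .
$$
The first is the error in modeling recruitment. The second is the largest intraclass correlation that the features leave out, and it does not involve recruitment. We also use a strengthening of (2), analogous to the representer condition of W. Li et al. (2023):
$$
\mathrm E(Y\mid T)-\mu_z=Kr\quad\text{for some } r \text{ with }\|r\|<\infty. \tag{7}
$$

**Theorem 3.** *Suppose that Assumptions 1–4 hold and that $K$ is positive semidefinite.*

*(a) Let $\mathbf M$ be nonsingular, and let the cluster totals in $\widehat{\mathbf m},\widehat{\mathbf b},\widehat{\mathbf M}$ have finite variances. Put $h=\phi^\top\mathbf M^{-1}\mathbf m$, $\mu_\Phi=m(hY)/m(h)$ and $g=\phi^\top\mathbf M^{-1}(\mathbf b-\mu_\Phi\mathbf m)$. Then $\sqrt{J_z}\{\widehat\mu(0)-\mu_\Phi\}\to N(0,\mathbb E\psi^2)$ in distribution, where*
$$
\psi=\frac1{m(h)}\Big[\sum_iR_i\{h(T_i)(Y_i-\mu_\Phi)+g(T_i)\}-\frac1\omega\sum_{i\ne k}R_iR_k\,g(T_i)h(T_k)\Big].
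$$

*(b) Let $\mathbf M$ be nonsingular. If $1/p\in\Phi$, then $\mu_\Phi=\mu_z$. If (7) holds, then*
$$
|\mu_\Phi-\mu_z|\le\varepsilon(\Phi)\,e(\Phi)\,\|r\|/\sqrt\delta .
$$

*(c) Suppose that (7) holds and that $|\phi(t)|\le\xi$ for all $t$, with $\xi\geq1$. Let $N$, $1/\omega$, $|Y|$ and $\|r\|$ be at most $L$. Let $\delta$, $\mathbb EN$, $\kappa\,\mathbb E\{N(N-1)/\omega\}$ and the eigenvalues of $\mathrm E(\phi\phi^\top)$ be at least $1/L$. There is a constant $C$, depending only on $L$, such that for every $\lambda>0$ with $\varepsilon(\Phi)\le\lambda\le1/C$,*
$$
|\widehat\mu(\lambda)-\mu_z|\le C\lambda\quad\text{with probability at least }1-C\xi^4/(J_z\lambda^2).
$$

Parts (a) and (b) give a form of double robustness. Under (7), Wald intervals for $\tau^O$ are valid if the features describe either the recruitment mechanism or the way clusters differ. The variances from the two arms add.

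The recruitment mechanism need not be approximated at all. Consider the normal random-intercept model with $T=Y$, variance $\sigma^2$ and intraclass correlation $\rho>0$. The eigenfunctions of $K$ are the Hermite polynomials, with eigenvalues $1,\rho,\rho^2,\dots$, and $r=(Y-\mu_z)/\rho$. Polynomial features of degree below $d$ then have bias at most $\sigma\rho^{d-1}/\delta$, for *every* measurable $p\ge\delta$. With $\rho=0.05$, $\delta=0.1$ and cubic features, this is $0.00125\,\sigma$.

Part (c) turns this into a rate. For example, let $T\in[0,1]$ have a density bounded below. Suppose that the densities of the cluster distributions $F$, relative to the population, are uniformly bounded and analytic in a fixed complex neighborhood of $[0,1]$. For $d$ Legendre polynomials, $\xi=d$ and $\varepsilon(\Phi)$ decays geometrically in $d$. Under the conditions of (c), taking $d$ of order $\log J_z$ gives the rate $(\log J_z)^2/\sqrt{J_z}$, uniformly over measurable recruitment mechanisms.

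### 4.2 Scope and Cost of Estimation

The identification condition (2) alone is enough for consistency. Take nested finite partitions of the range of $T$ that generate its Borel sets. Use one with $d$ cells, moving along the sequence as $J_z\to\infty$ slowly enough that $d^2/J_z\to0$. Among functions that are constant on cells and take values in $[\delta,1]$, let $\widehat h$ minimize
$$
\widehat D(h)=\sum_{\text{cells }B}\big|\widehat M(1_B,h)\,\widehat m(1)-\widehat M(1,h)\,\widehat m(1_B)\big|.
$$
This is a linear program, and any valid lower bound $\delta$ on $p$ may be used.

**Theorem 4.** *Suppose that Assumptions 1–4 and (2) hold, and that $\sum_i(1+|Y_i|)$ and $N(N-1)/\omega$ have finite variances. Then $\widehat m(\widehat hY)/\widehat m(\widehat h)\to\mu_z$ in probability.*

Since the information comes from differences between clusters, it is scarce when clusters are alike. The next result shows that no estimator avoids this cost.

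**Proposition 1.** *Let $0<\rho\le1/2$, $v>0$ and $\ell\in\mathbb R$. Consider models that satisfy Assumptions 1–4 with a binary outcome $T=Y$, $\omega=1$, $p\ge1/3$ and intraclass correlation in $[3\rho/4,\rho]$. Let $N$ be Poisson with mean $S$, where $\log S\sim N(\ell,v^2)$. For every estimator based on arm $z$, there is such a model in which, with probability at least $0.3$,*
$$
|\widehat\mu-\mu_z|\ge\min\Big\{\frac18,\ \frac{v}{16\sqrt{J_z\rho}}\Big\}.
$$

The bound holds however large the clusters are. It resembles the cost of a weak shadow variable (Bücker, 2026). Here $v$ describes the unexplained variation in cluster size, which suggests recording a good size measure $\omega$ before randomization.

## 5. Sensitivity Analysis and Unmeasured Covariates

We first relax Assumption 4. Let $T$ take finitely many values, and let $G$ be positive definite. Write $f^*$ for the vector (4) and $\mathbf y$ for the vector of recruited means given $T$, and put $\mu^*=\mathbf y^\top f^*$. This is the limit of $\widehat\mu(0)$ with indicator features. We measure the informativeness of cluster size by
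$$
\gamma^2=\sup_{u\text{ nonconstant}}\frac{\{\mathrm E_2u(T)-\mathrm Eu(T)\}^2}{\mathrm{Cov}_2\{u(T),u(T')\}} .
$$

**Proposition 2.** *In this setting, suppose only that Assumptions 1–3 hold.*

*(a) The bias satisfies*
$$
|\mu^*-\mu_z|\le\gamma\left\{\frac{(\mathbf y-\mu^*\mathbf 1)^\top G^{-1}(\mathbf y-\mu^*\mathbf 1)}{\mathbf 1^\top G^{-1}\mathbf 1}\right\}^{1/2}.
$$

*(b) Suppose that $\omega=1$ and that members are drawn independently from a cluster distribution $F$. Let $N$ be Poisson with mean $S\,s(F)$, where $s>0$ and $S$ is independent of $F$. Then $\gamma$ is at most the coefficient of variation of $s(F)$.*

*(c) If $T=X$ or $T=(X,Y(z))$, and the treatment effect is the same for all individuals, then $\mu_1^*-\mu_0^*=\tau^O$ for every $\gamma$.*

The factor multiplying $\gamma$ is estimable, so the bound has a closed form. By (c), the Wald test of no effect for any individual remains asymptotically valid when cluster size is informative.

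Next, recruitment may be driven by an unmeasured variable $U$, such as frailty. Assumption 3 then generally fails for both leading choices of $T$. The same equation still applies if the baseline data contain a proxy for $U$. Proximal methods normally need two proxies (Miao et al., 2018), and here the cluster-mates supply the second.

**Proposition 3.** *Let $T=X$, and let $U$ be a vector that may contain both measured and unmeasured variables. Suppose that Assumption 1 and the following conditions hold.*

*(i) $\Pr(R=1\mid U,T,Y)=p(U)\ge\delta$ and $\Pr_2(R=R'=1\mid U,U',T,T')=\kappa p(U)p(U')$. The distribution of $U$ is the same under $\Pr$ and $\Pr_2$.*

*(ii) $T$ and $Y$ are independent given $U$. Under $\Pr_2$ and given $(U,U')$, the variables $T$ and $T'$ are independent, and each has the same conditional distribution given its own $U$ as under $\Pr$.*

*(iii) Some bounded $h_1$ satisfies $\mathrm E\{h_1(T)\mid U\}=1/p(U)$.*

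*(iv) Every nonconstant bounded function of $U$ has nonzero intraclass correlation.*

*Then (1) has a bounded solution, and (3) holds for every bounded solution.*

## 6. Numerical Illustration

The following calculation is exact and at the population level. Each cluster has 100 members, a fact unknown to the analyst. In half of the clusters, the risk of an adverse outcome is 0.4 under control and 0.3 under treatment. In the other half, it is 0.8 and 0.7. Outcomes are independent given the risk, and $\tau^O=-0.1$. Members are recruited independently, with probabilities that depend on their outcome.

| | Control | Treatment |
|---|---|---|
| $p(0),\ p(1)$ (unknown) | 0.3, 0.2 | 0.4, 0.6 |
| Expected recruits with $Y=0,\ 1$ | 12, 12 | 20, 30 |
| Expected ordered pairs $00,\ 01,\ 11$ | 178.2, 118.8, 158.4 | 459.36, 498.96, 1033.56 |
| $G_{00},\ G_{01},\ G_{11}$ | 1.2375, 0.825, 1.1 | 1.1484, 0.8316, 1.1484 |
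| Recruited mean | 0.5 | 0.6 |
| Formula (5) | 0.6 | 0.5 |

The difference in recruited means is $+0.1$, which has the wrong sign. There are no covariates, so working propensity score weighting gives the same value. The bounds of Lee (2009) for the always-recruited are $[-1/3,1/2]$. Formula (5) returns $-0.1$.

## 7. Discussion

Within-cluster correlation is usually treated as a loss of precision. We have shown that it also carries information about the people who were never recruited. Under Assumptions 1–4, this information can identify the overall treatment effect without ignorability, monotonicity or a count of the unrecruited.

The main limitation is Assumption 3. It fails when recruitment effort is related to case mix, or when sites differ in unmeasured ways in which patients they prefer. Agreement between the covariate distributions recovered from the two arms is a useful check, but cannot confirm the assumption. Precision is a second limitation, since Proposition 1 shows that trials with few, similar clusters of very uneven size carry little information. We have not studied the estimators in simulations or in trial data. Semiparametric efficiency, and intervals that remain valid as the intraclass correlation vanishes, are left open.

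## Supplementary Materials

### A. Notation

Put $c_1=\mathbb EN$, $c_2=\kappa\,\mathbb E\{N(N-1)/\omega\}$ and $c=c_1/c_2$. We write $\mu$ for $\mu_z$ and $y=\mathrm E(Y\mid T)-\mu$. Equalities between functions hold almost surely. Because $p\ge\delta$, the population distribution of $T$ and the measure $m$ have the same null sets.

The pair distribution is symmetric. Under Assumption 4, $K$ is therefore a self-adjoint contraction on the square-integrable functions of $T$, with $K1=1$ and $\mathrm E(Kf)=\mathrm Ef$. In particular, $\mathrm Eu=0$ for $u\in\mathcal N$. When $K$ is positive semidefinite, $\|v\|_K=\langle v,Kv\rangle^{1/2}$ is a seminorm, and $\|v\|_K=0$ exactly when $Kv=0$.

### B. Proofs

#### B.1 Identification

Conditioning on $(T,Y)$ and on $(T,T')$, and using Assumptions 2 and 3, gives
$$
m(f)=c_1\mathrm E(pf),\qquad m(fY)=c_1\mathrm E(pfY),\qquad M(f,h)=c_2\mathrm E_2\{(pf)(T)\,(ph)(T')\}. \tag{S.1}
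$$
Under Assumption 4, the last expression equals $c_2\langle pf,K(ph)\rangle$.

*Proof of Theorem 1(a) and (b).* By (S.1),
$$
M(f,h)-m(f)=c_2\langle pf,\,K(ph)-c\rangle .
$$
Since $p\ge\delta$, this vanishes for all bounded $f$ exactly when $K(ph/c-1)=0$. This proves (a), with $h_0=c/p$.

For $h=h_0(1+u)$ with $u\in\mathcal N$, we have $m(h)=c_1c$ and
$$
m(hY)/m(h)=\mu+\mathrm E(Yu). \tag{S.2}
$$
Under (2), this gives (3). Now take any other model that satisfies the assumptions and has the same observed distribution. It has the same $m$ and $M$, so its own function $h_0$ is a bounded solution of the same equation (1). By (S.2), applied in both models, its mean equals $\mu$.

If $\mathcal N=\{0\}$, the solution $c/p$ is unique. For any bounded function $f$ of $(T,Y)$, we then have $\mathrm Ef=m(h_0f)/m(h_0)$. ∎

#### B.2 Necessity

*Proof of Theorem 1(c).* Take $u\in\mathcal N$ with $\mathrm E(Yu)\ne0$. For small $t\neq0$, the function
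$$
s=(1+tu)/(1+|t|\sup|u|)
$$
satisfies $\sup q\le s\le1$. Form a new population by keeping each member of each cluster independently with probability $s(T_i)$. Leave $\omega$ and $A$ unchanged, and recruit each retained member with probability $Aq(T_i)/s(T_i)$.

This is an effort model with $q/s\ge q$, so Assumptions 2 and 3 hold. Given the original cluster and $A$, members are recruited independently with probabilities $Aq(T_i)$. The observed distribution is therefore unchanged.

The new distribution of an individual has density $1+tu(T)$ relative to the old one. The new distribution of a pair has density proportional to $\{1+tu(T)\}\{1+tu(T')\}$. The first marginal of the latter has density proportional to
$$
(1+tu)(1+tKu)=1+tu,
$$
so Assumption 4 holds. The new mean is $\mu+t\,\mathrm E(Yu)\ne\mu$. ∎

*Proof of Theorem 1(d).* When $T=X$, the operator $K$ is the same in both arms. Consider another model with the same observed distribution. By (a), its weight function in arm $z$ is $h_{0}(1+u_z)$ for some $u_z\in\mathcal N$. Its covariate distribution thus has density $1+u_z$ relative to the true one. This holds for both $z$, so $u_0=u_1=:u$. By (S.2), its overall effect is
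$$
\tau^O+\mathrm E[\{Y(1)-Y(0)\}u(X)],
$$
which proves sufficiency. For necessity, use the construction in (c). Since $s$ depends only on $X$, one thinned population serves for both arms. ∎

*Dropping an assumption.* Without Assumption 4, the construction in (c) works for every bounded centered $u$. The mean is then unidentified at such effort models whenever $\mathrm E(Y\mid T)$ is nonconstant.

Without Assumption 3, suppose that $\omega=1$ and that the number of recruits is bounded. Fill every cluster up to a common larger size with unrecruited members. Draw these from the recruited distribution of $(T,Y)$, reweighted by any bounded nonnegative function of $T$. Assumptions 2 and 4 hold and the data are unchanged, but the mean varies with the reweighting.

#### B.3 The equilibrium distribution

*Proof of Theorem 2.* Let $P$ and $\Pi$ be the population distributions of $T$ and of $(T,T')$. By (S.1), the factors $p(t)p(t')$ cancel in
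$$
G=\frac{c_2}{c_1^2}\,\frac{d\Pi}{d(P\otimes P)}. \tag{S.3}
$$
This proves (a). It does not use Assumption 4.

For (b), take a bounded $h$ with $m(h)\neq0$ and put $u=ph/\mathrm E(ph)-1$. Then $\mathrm Eu=0$, and
$$
M(h,h)/m(h)^2=(c_2/c_1^2)\,(1+\|u\|_K^2).
$$
The minimum is attained exactly when $Ku=0$. By Theorem 1(a), this means that $h$ is a multiple of a solution of (1). The left side equals $\iint G\,d\nu\,d\nu$ for $d\nu=h\,dm/m(h)=(1+u)\,dP$, which gives the second statement.

For (c), (S.3) gives $G=(c_2/c_1^2)\,K\,\mathrm{diag}(P)^{-1}$ as matrices. Hence $G$ is nonsingular and $GP=(c_2/c_1^2)\mathbf 1$. ∎

#### B.4 The weighting estimator

We adapt the duality argument for Galerkin approximations (Ciarlet, 1978). The next lemma replaces approximation of $1/p$ by moment matching.

**Lemma S.1.** *For each square-integrable $f$, there is $f^\Phi\in\Phi$ with $f-pf^\Phi\perp\Phi$ and*
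$$
\|f^\Phi\|\le\|f\|/\delta,\qquad \|f-pf^\Phi\|_K\le\{\varepsilon(\Phi)/\delta\}^{1/2}\|f\| .
$$
*Moreover, $u_1=p\,1^\Phi-1$ satisfies $\|u_1\|_K\le\varepsilon(\Phi)^{1/2}e(\Phi)$.*

*Proof.* Let $f^\Phi$ minimize $\mathrm E\{(f-pw)^2/p\}$ over $w\in\Phi$. The first-order condition is the stated orthogonality. It implies $\delta\|f^\Phi\|^2\le\langle pf^\Phi,f^\Phi\rangle=\langle f,f^\Phi\rangle$, which gives the first bound.

Since $p\le1$, the quantity $\|f-pf^\Phi\|^2$ is at most the minimum value. That value is at most $\|f\|^2/\delta$, by taking $w=0$, and it equals $e(\Phi)^2$ when $f=1$. The definition of $\varepsilon(\Phi)$ gives the remaining bounds. ∎

*Proof of Theorem 3(a).* The matrix $\mathbf M$ is positive definite and $\mathbf m\ne0$, so $m(h)=\mathbf m^\top\mathbf M^{-1}\mathbf m>0$. Hence $\mu_\Phi$ is a smooth function of $(\mathbf m,\mathbf b,\mathbf M)$, defined by $(\mathbf b-\mu_\Phi\mathbf m)^\top\mathbf M^{-1}\mathbf m=0$. Write $h=\alpha^\top\phi$ and $g=\beta^\top\phi$. Differentiation gives
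$$
m(h)\,d\mu_\Phi=\alpha^\top(d\mathbf b-\mu_\Phi\,d\mathbf m)+\beta^\top d\mathbf m-\beta^\top(d\mathbf M)\alpha .
$$
Substituting one cluster's totals yields $\psi$. It has mean zero because $\mathbf M\alpha=\mathbf m$. The central limit theorem and the delta method complete the proof. ∎

*Proof of Theorem 3(b).* The function $h$ is the unique element of $\Phi$ with $M(f,h)=m(f)$ for all $f\in\Phi$. If $1/p\in\Phi$, then $h=h_0$ and $\mu_\Phi=\mu$.

In general, put $u=ph/\mathrm E(ph)-1$. The equations for $h$ imply
$$
\langle pf,Ku\rangle=0\quad\text{for all }f\in\Phi\text{ with }\mathrm E(pf)=0. \tag{S.4}
$$
Both $u$ and $u_1$ have mean zero, so $u_1-u$ has the form $pf$ in (S.4). Thus $\|u\|_K^2=\langle u_1,Ku\rangle$, and so $\|u\|_K\le\|u_1\|_K$.

Also $\mathrm E(pr^\Phi)=\mathrm Er=\mathrm E(Kr)=0$. By (7) and (S.4),
$$
\mu_\Phi-\mu=\langle y,u\rangle=\langle r,Ku\rangle=\langle r-pr^\Phi,Ku\rangle .
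$$
The Cauchy–Schwarz inequality for $\|\cdot\|_K$ and Lemma S.1 give the bound. ∎

*Proof of Theorem 3(c).* All constants below depend only on $L$. Both $c_1$ and $c_2$ are bounded above and below; for the upper bound on $c_2$, use $c_2\delta^2\le M(1,1)\le L^3$. With the Frobenius norm for matrices, let
$$
\Delta=|\widehat{\mathbf M}-\mathbf M|+|\widehat{\mathbf m}-\mathbf m|+|\widehat{\mathbf b}-\mathbf b| .
$$
Each cluster total has norm $O(\xi^2)$, so $\mathbb E\Delta^2=O(\xi^4/J_z)$. By Markov's inequality, it suffices to work on the event $\Delta\le\lambda/2$. On this event $\widehat{\mathbf M}+\lambda I$ is positive definite.

Write $1^\Phi=\alpha_1^\top\phi$ and $r^\Phi=\beta_1^\top\phi$. Lemma S.1 and the eigenvalue bound show that $|\alpha_1|$ and $|\beta_1|$ are $O(1)$. Let $\widehat\alpha=(\widehat{\mathbf M}+\lambda I)^{-1}\widehat{\mathbf m}$ and $\theta=\widehat\alpha-c\alpha_1$. Then
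$$
(\widehat{\mathbf M}+\lambda I)\theta=\mathbf m-c\mathbf M\alpha_1+\zeta,\qquad|\zeta|=O(\lambda). \tag{S.5}
$$
By (S.1), Lemma S.1 and $\varepsilon(\Phi)\le\lambda$,
$$
\theta^\top(\mathbf m-c\mathbf M\alpha_1)=-c_1\langle p\,\theta^\top\phi,Ku_1\rangle=O\{(\lambda\,\theta^\top\mathbf M\theta)^{1/2}\}.
$$
Put $x^2=\theta^\top\mathbf M\theta+\lambda|\theta|^2$. Multiplying (S.5) by $\theta^\top$ gives $x^2/2\le O(\lambda^{1/2}x)$, so $x^2=O(\lambda)$. It follows that $|\widehat\alpha|=O(1)$. It also follows that
$$
\widehat u=p\,\widehat\alpha^\top\phi-c=p\,\theta^\top\phi+cu_1
$$
satisfies $\|\widehat u\|_K=O(\lambda^{1/2})$.

By (S.1) and (7),
$$
(\mathbf b-\mu\mathbf m)^\top\widehat\alpha=c_1\langle r,K\widehat u\rangle=c_1\langle r-pr^\Phi,K\widehat u\rangle+c\,\beta_1^\top(\mathbf M\widehat\alpha-\mathbf m).
$$
The first term is $O(\lambda)$ by Lemma S.1. The second is $O(\lambda)$ because
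$$
\mathbf M\widehat\alpha-\mathbf m=(\mathbf M-\widehat{\mathbf M})\widehat\alpha+(\widehat{\mathbf m}-\mathbf m)-\lambda\widehat\alpha .
$$
Next, $\mathbf m^\top\widehat\alpha=c_1(c+\mathrm E\widehat u)$ and $|\mathrm E\widehat u|=|\langle1,K\widehat u\rangle|\le\|\widehat u\|_K$. So $\mathbf m^\top\widehat\alpha$ is bounded away from zero for small $\lambda$. Replacing $(\mathbf b,\mathbf m)$ by $(\widehat{\mathbf b},\widehat{\mathbf m})$ changes both expressions by $O(\lambda)$. Therefore
$$
\widehat\mu(\lambda)-\mu=(\widehat{\mathbf b}-\mu\widehat{\mathbf m})^\top\widehat\alpha\,/\,\widehat{\mathbf m}^\top\widehat\alpha=O(\lambda).\qquad∎
$$

#### B.5 Consistency under the identification condition

*Proof of Theorem 4.* Let $H=\{h:\delta\le h\le1\}$, which is weakly compact in $L^2(P)$. Let $D_l$ be the population version of $\widehat D$ for the $l$th partition, and put $\Lambda(h)=m(hY)/m(h)$. By (S.1), both are weakly continuous on $H$. By the triangle inequality, $D_l\le D_{l+1}$.

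Suppose that $D_l(h)=0$ for all $l$. Then the measure $M(\cdot,h)$ is a positive multiple of $m$, so a multiple of $h$ solves (1). Theorem 1(b) gives $\Lambda(h)=\mu$.

Fix $\eta>0$. The set $\{h\in H:|\Lambda(h)-\mu|\ge\eta\}$ is weakly compact, and it is covered by the increasing open sets $\{D_l>1/l\}$. Hence there is an $l_0$ such that, on $H$,
$$
|\Lambda(h)-\mu|\ge\eta\quad\text{implies}\quad D_{l_0}(h)>1/l_0 . \tag{S.6}
$$

Now let $l=l(J_z)$ index the partition in use. A cluster's weighted pair counts over the $d^2$ pairs of cells are nonnegative, and their sum is at most $N(N-1)/\omega$. Their variances therefore have a sum bounded independently of $d$. By the Cauchy–Schwarz inequality,
$$
\sum_{B,B'}|(\widehat M-M)(1_B,1_{B'})|=O_p(d/\sqrt{J_z}).
$$
In the same way, $\sum_B|(\widehat m-m)(1_B)|$ and $\sum_B|(\widehat m-m)(1_BY)|$ are $O_p(\sqrt{d/J_z})$. Uniformly over $h\in H$ that are constant on cells, it follows that
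$$
\widehat D(h)-D_l(h)=o_p(1),\qquad \widehat m(hY)/\widehat m(h)-\Lambda(h)=o_p(1).
$$

The function $\delta/p$ lies in $H$ and has $D_l(\delta/p)=0$. Its conditional expectation $h_l$ given the $l$th partition also lies in $H$, and converges to $\delta/p$ in $L^1(P)$ by martingale convergence. By (S.1), $D_l(h_l)=O(\mathrm E|h_l-\delta/p|)\to0$. For large $J_z$, the definition of $\widehat h$ now gives
$$
D_{l_0}(\widehat h)\le D_l(\widehat h)\le D_l(h_l)+o_p(1)=o_p(1).
$$
Together with (S.6), this proves the theorem. ∎

#### B.6 The lower bound

*Proof of Proposition 1.* Let $W=\pm\sqrt\rho$ with equal probability, independently of $(S,N)$. For $|t|\le1/2$, draw the outcomes in a cluster independently with risk
$$
\frac{(1+W)(1+t)}{2(1+tW)} .
$$
Recruit independently, with $p(1)=1/\{2(1+t)\}$ and $p(0)=1/\{2(1-t)\}$. Assumptions 2–4 hold with $p\ge1/3$. Direct calculation gives
$$
\mu=\frac12+\frac{t(1-\rho)}{2(1-t^2\rho)},\qquad\text{intraclass correlation}=\frac{\rho(1-t^2)}{1-t^2\rho^2}\in[3\rho/4,\rho].
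$$

Given $(S,W)$, the numbers of recruits with $Y=1$ and $Y=0$ are independent Poisson variables with means $S(1\pm W)/\{4(1+tW)\}$. Thus the data depend on $t$ only through the distribution of $(W,\ \log S-\log(1+tW))$. The Kullback–Leibler divergence between the data under $t$ and under $-t$ is therefore at most
$$
\frac{J_z}{2v^2}\,\mathbb E\log^2\frac{1+tW}{1-tW}\le\frac{4J_zt^2\rho}{v^2}.
$$
Here we used $|\log\{(1+x)/(1-x)\}|\le8|x|/3$ for $|x|\le1/2$.

Take $t=\min\{1/2,\ v/(4\sqrt{J_z\rho})\}$. By Pinsker's inequality, the total variation distance is at most $8^{-1/2}$. The two means differ by at least $t/2$. In one of the two models, any estimator therefore errs by at least $t/4$ with probability at least $(1-8^{-1/2})/2>0.3$. ∎

#### B.7 Informative cluster size and unmeasured covariates

*Proof of Proposition 2.* (a) Take any vector $f$ with $\mathbf 1^\top f=1$. Put $w=f/P$ entrywise and $a=\mathrm E_2w(T)-1$. Since $\mathrm Ew=1$, (S.3) and the definition of $\gamma$ give, for $\gamma>0$,
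$$
\frac{c_1^2}{c_2}f^\top Gf=(1+a)^2+\mathrm{Cov}_2\{w(T),w(T')\}\ge(1+a)^2+\frac{a^2}{\gamma^2}\ge\frac1{1+\gamma^2}.
$$
For $\gamma=0$ we have $a=0$, and the final bound still holds. The left side equals 1 at $f=P$. Taking $f=f^*$ therefore gives
$$
P^\top GP\le(1+\gamma^2)\mathcal E,\qquad \mathcal E=f^{*\top}Gf^*=1/\mathbf 1^\top G^{-1}\mathbf 1 .
$$
Since $Gf^*=\mathcal E\mathbf 1$, it follows that $(P-f^*)^\top G(P-f^*)\le\gamma^2\mathcal E$. By Assumption 2, $\mu-\mu^*=(\mathbf y-\mu^*\mathbf 1)^\top(P-f^*)$. The Cauchy–Schwarz inequality gives the bound.

(b) Let a tilde denote moments with $F$ reweighted in proportion to $s(F)^2$, and write $Fu=\int u\,dF$. Then
$$
\mathrm E_2u=\widetilde{\mathbb E}(Fu),\qquad \mathrm Eu=\frac{\widetilde{\mathbb E}(s^{-1}Fu)}{\widetilde{\mathbb E}(s^{-1})},\qquad \mathrm{Cov}_2\{u(T),u(T')\}=\widetilde{\mathrm{Var}}(Fu).
$$
By the Cauchy–Schwarz inequality,
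$$
\gamma^2\le\widetilde{\mathrm{Var}}(s^{-1})/\{\widetilde{\mathbb E}(s^{-1})\}^2=\mathbb Es^2/(\mathbb Es)^2-1 .
$$

(c) Match each value of $T$ under control with its value under treatment. For $T=(X,Y(z))$, this shifts the outcome by $\tau^O$. By (S.3), the two matrices $G$ are then proportional, so the two vectors $f^*$ coincide. The two vectors $\mathbf y$ differ by $\tau^O\mathbf 1$, which proves the claim. The proof of Theorem 3(a) uses only that $\mathbf M$ is positive definite, so the Wald test remains valid. ∎

*Proof of Proposition 3.* For a bounded function $f$ of $T$, put $\bar f(U)=p(U)\,\mathrm E\{f(T)\mid U\}$. Conditions (i) and (ii) give
$$
m(f)=c_1\mathrm E\bar f,\qquad m(fY)=c_1\mathrm E(\bar fY),\qquad M(f,h)=c_2\mathrm E_2\{\bar f(U)\bar h(U')\}.
$$
By (iii), $\bar h_1=1$, so $ch_1$ solves (1).

Let $h$ be any bounded solution and put $f=h-ch_1$, so that $M(\cdot,f)=0$. The equation $M(h_1,f)=0$ gives $\mathrm E\bar f=0$. The equation $M(f,f)=0$ gives $\mathrm E_2\{\bar f(U)\bar f(U')\}=0$. By (iv), $\bar f=0$. Hence $\bar h=c$, and $m(hY)/m(h)=\mu$. ∎

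## References

Andrews, I. and Kasy, M. (2019). Identification of and correction for publication bias. *American Economic Review* 109, 2766–2794.

Baddeley, A., Møller, J. and Waagepetersen, R. (2000). Non- and semi-parametric estimation of interaction in inhomogeneous point patterns. *Statistica Neerlandica* 54, 329–350.

Bücker, M. (2026). The price of a weak shadow variable: inference under nonignorable missingness as relevance vanishes. arXiv:2610.14695.

Ciarlet, P. G. (1978). *The Finite Element Method for Elliptic Problems*. North-Holland.

d'Haultfœuille, X. (2010). A new instrumental method for dealing with endogenous selection. *Journal of Econometrics* 154, 1–15.

Evans, R. J. and Didelez, V. (2015). Recovering from selection bias using marginal structure in discrete models. *UAI 2015 Workshop on Advances in Causal Inference*.

Korinek, A., Mistiaen, J. A. and Ravallion, M. (2007). An econometric method of correcting for unit nonresponse bias in surveys. *Journal of Econometrics* 136, 213–235.

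Landkof, N. S. (1972). *Foundations of Modern Potential Theory*. Springer.

Lee, D. S. (2009). Training, wages, and sample selection: estimating sharp bounds on treatment effects. *Review of Economic Studies* 76, 1071–1102.

Li, F., Tian, Z., Bobb, J., Papadogeorgou, G. and Li, F. (2022a). Clarifying selection bias in cluster randomized trials. *Clinical Trials* 19, 33–41.

Li, F., Tian, Z., Tian, Z. and Li, F. (2022b). A note on identification of causal effects in cluster randomized trials with post-randomization selection bias. *Communications in Statistics – Theory and Methods*.

Li, W., Miao, W. and Tchetgen Tchetgen, E. (2023). Nonparametric inference about mean functionals of nonignorable nonresponse data without identifying the joint distribution. *Journal of the Royal Statistical Society B* 85. arXiv:2110.05776.

Li, Y., Miao, W., Shpitser, I. and Tchetgen Tchetgen, E. (2023). A self-censoring model for multivariate nonignorable nonmonotone missing data. *Biometrics* 79. arXiv:2207.08535.

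Miao, W., Geng, Z. and Tchetgen Tchetgen, E. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105, 987–993.

Papadogeorgou, G., Liu, B., Li, F. and Li, F. (2023). Addressing selection bias in cluster randomized experiments via weighting. arXiv:2309.07365.

Puffer, S., Torgerson, D. and Watson, J. (2003). Evidence for risk of bias in cluster randomised trials: review of recent trials published in three general medical journals. *BMJ* 327, 785–789.

Qiu, Y., Kovačević, F., Huang, S., Spirtes, P. and Locatello, F. (2026). Towards a holistic understanding of selection bias for causal effect identification. arXiv:2605.13430.

Schochet, P. Z. (2022). Estimating complier average causal effects for clustered RCTs when the treatment affects the service population. arXiv:2205.02143.

Severini, T. A. and Tripathi, G. (2012). Efficiency bounds for estimating linear functionals of nonparametric regression models with endogenous regressors. *Journal of Econometrics* 170, 491–498.

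Wang, B., Park, C., Small, D. S. and Li, F. (2024). Model-robust and efficient covariate adjustment for cluster-randomized experiments. *Journal of the American Statistical Association* 119, 2959–2971.
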